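\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{remark}{\begin{rem}}{\hspace*{\fill}$\diamondsuit$\end{rem}}
\newtheorem{ex}[lemma]{Example}
\newenvironment{example}{\begin{ex}}{\hspace*{\fill}$\diamondsuit$\end{ex}}
\numberwithin{equation}{section}

\newcommand{\lea}{\stackrel{{}_+}{<}}
\newcommand{\gea}{\stackrel{{}_+}{>}}
\newcommand{\eqa}{\stackrel{{}_+}{=}}
\newcommand{\soph}{\mathrm{soph}}

\begin{document}
\title{How Much Information Can Be Meaningful?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sophistication of a string is the least prefix complexity of a
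total recursive function that gives the string a two-part code at most
$c$ bits longer than its shortest program. Vit\'anyi showed that some
strings of length $n$ have sophistication at least
$n-\log n-2\log\log n-O(1)$. We show that for fixed $c$ the maximum is
$n+O(1)$, and that every smaller value is attained to within an
additive constant. We then determine how the maximum depends on $c$.
It falls short of $n-c$ by an amount whose upper limit, as $n$ grows,
equals up to an absolute constant the prefix complexity of $c$
relative to the second Turing jump. For arbitrary $n$ and $c$ the
maximum is given by a busy beaver formula, exact up to constant
changes of $c$ and of the value. For finite set models and computable
probability models the maximum at fixed $c$ is $n+K(n)+O(1)$.
\end{abstract}

\section{Introduction}

A two-part description of a string consists of a model and of a code
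that singles out the string within the model. If the two parts
together are about as short as the shortest program for the string,
then the model is called a sufficient statistic. The complexity of the
simplest such model is the amount of meaningful information in the
string. When the models are total recursive functions it is called the
sophistication of the string \cite{Ko87,Vi06}.

A typical sequence of $n$ coin flips has almost no sophistication. We
ask about the other extreme: can all $n$ bits of a string be
meaningful? This is known to be possible up to a logarithmic error.
But a logarithmic number of bits is just what it takes to write down
the length $n$, and just what separates the usual model classes from
one another. To find the maximum itself, and to see how it depends on
the model class and on the slack $c$ allowed in the two-part code, we
have to work to within additive constants.

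\subsection{Related Work}

The main theorem of Vit\'anyi \cite{Vi06} gives, for every $n$, a
string of length $n$ with sophistication at least
$n-\log n-2\log\log n-O(1)$. It gives the bound $n-O(1)$ only for
models that determine the length of the data-to-model code. Both
bounds are derived from a theorem of G\'acs, Tromp and Vit\'anyi
\cite[Theorem IV.2]{GTV} on finite set models, which has constant
precision but is conditional on $n$. That theorem sharpens the work of
Shen \cite{Sh83}. Vereshchagin and Vit\'anyi \cite{VV} describe the
possible structure functions, with an error that includes the
complexity of $n$.

Antunes and Fortnow \cite{AF} obtain $n-O(\log n)$ for a version of
sophistication based on plain complexity. For that version a
construction of Antunes, Bauwens, Souto and Teixeira \cite{ABST}
reaches $n-\log n-O(1)$. They also prove that sophistication agrees
with busy beaver logical depth to within logarithmic terms, and that
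this fails for constant terms. Bauwens \cite{Ba10} relates
sophistication to the convergence time of the halting probability,
again with logarithmic precision. Vovk \cite{Vo26} has recently
constructed objects of complexity $\alpha+O(1)$ that fit no
probability model of complexity at most $\alpha$, in a setting where
objects have no prescribed length. A critical comparison of the
definitions is given in \cite{BRA}.

We use several ideas from this literature. Taking the first string
that no simple model covers is due to Shen \cite{Sh83}. Models made of
consecutive items of an enumeration appear in \cite{GTV,ABST}. Turning
a total model into a time bound, and choosing strings that still look
random after a very long time, appear in \cite{ABST,Ba10,Ba13}. A
discrete intermediate value argument like ours is used in \cite{Ba10}.
The passage from a lower limit of semimeasures to complexity relative
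to a jump goes back to Muchnik and Vereshchagin, see \cite{BMSV}.

\subsection{This Work}

Let $M(n,c)$ be the largest sophistication of a string of length $n$
when the slack is $c$. Theorem~\ref{thm.main} shows that
\[
n-c-K(c)-O(1)\le M(n,c)\le n-c+O(1)
\]
with absolute constants. For fixed $c$ this removes both the
logarithmic loss and the extra hypothesis from the theorem of
\cite{Vi06}, and it is optimal. Moreover, every value below the lower
bound is attained to within a constant.

One would now like to have $M(n,c)=n-c+O(1)$ throughout. This is
false, and we find the correction. The shortfall $n-c-M(n,c)$ has
lower limit $0$, upper limit $K^{\emptyset''}(c)$ and supremum $K(c)$
as a function of $n$, each up to an absolute constant.
Theorem~\ref{thm.exact} determines $M(n,c)$ when $c$ may depend on $n$
in any way, and Theorem~\ref{thm.count} counts the strings that come
close to the maximum. Theorem~\ref{thm.sets} treats finite sets and
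probability mass functions. It also raises the bound that \cite{Vi06}
obtains under the extra hypothesis from $n$ to the optimal $n+K(n)$.

\section{Preliminaries}

We identify natural numbers with binary strings in length-increasing
lexicographic order. We write $l(x)$ for the length of $x$ and
$\bar x=1^{l(x)}0x$. Logarithms are binary.

\subsection{Kolmogorov Complexity}

Fix an optimal prefix machine $U$. A \emph{program} is an input on
which $U$ halts, and $\tau(p)$ is its running time. The \emph{halting
order} sorts programs by running time, with ties broken
lexicographically. Prefix complexity is denoted by $K$, and $x^*$ is
the first shortest program for $x$ in the halting order. Let
$\phi_0,\phi_1,\ldots$ be a standard enumeration of the partial
recursive functions on $\{0,1\}^*$, and put
$K(f)=\min\{K(i):\phi_i=f\}$.

Let $\chi$ be the halting problem for $U$, and $\chi'$ the halting
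problem for machines with oracle $\chi$. Thus $\chi'$ is equivalent to
the second jump $\emptyset''$. Complexity relative to these oracles is
written $K^{\chi}$ and $K^{\chi'}$.

\begin{notation}
The signs $\lea$, $\gea$, $\eqa$ denote relations that hold up to an
additive constant. These constants, and those in $O(\cdot)$, are
absolute. In particular they do not depend on $c$, unless we write
$O_c(1)$. In proofs, $e$ denotes a large constant to be chosen, and
the hidden constants that precede the choice do not depend on $e$. The
choice is usually possible because $e-K(e)\to\infty$.
\end{notation}

We use the following standard facts \cite{LV}.

(a) \emph{Kraft inequality:} $\sum_p2^{-l(p)}\le1$, where $p$ ranges
over all programs.

(b) \emph{Coding theorem:} if $\mu\ge0$ is lower semicomputable and
$\sum_x\mu(x)\le1$, then $K(x)\lea\log1/\mu(x)$, with a constant
depending on the algorithm for $\mu$. The same holds with conditions
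and with oracles.

(c) $\max\{K(x):l(x)=n\}\eqa n+K(n)$, and $K(r)\lea2\log(|r|+2)$ for
every integer $r$.

(d) \emph{Symmetry of information} \cite{Ga74}:
$K(x,y)\eqa K(x)+K(y\mid x^*)$. It implies \cite[Section II]{GTV}
\begin{equation}\label{eq.tri}
K(x\mid y^*)\lea K(z\mid y^*)+K(x\mid z^*).
\end{equation}

\subsection{Information in the Length of a Program}

\begin{lemma}\label{lem.pad}
(i) If $K(x)\le a$, then $K(x,a)\lea a$. The same holds relative to an
oracle.

(ii) $K(m+K(m))\eqa K(m)$ for every $m$.
\end{lemma}

\begin{proof}
(i) Put $r=a-K(x)$. The programs $x^*$ and $r^*$ determine $x$ and
$a$, and $K(r)\lea r$.

(ii) Put $w=m+K(m)$ and $r=K(m)-K(w)$. Since $m^*$ determines $w$, we
have $r\gea0$. From $w^*$ and $r$ we find $K(m)$ and then $m$. Hence
$r\lea K(r)$, so $r\lea0$.
\end{proof}

\section{Sufficient Statistic}

For a total recursive function $f:\{0,1\}^*\to\{0,1\}^*$ put
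$l_x(f)=\min\{l(d):f(d)=x\}$, with $\min\emptyset=\infty$.

\begin{definition}
Let $c\ge0$ be an integer, the \emph{significance}. A total recursive
function $f$ is \emph{$c$-sufficient} for $x$ if
\begin{equation}\label{eq.suff}
K(f)+l_x(f)\le K(x)+c .
\end{equation}
The \emph{sophistication} $\soph_c(x)$ is the least $K(f)$ for such
an $f$. We put
\begin{align*}
M(n,c)&=\max\{\soph_c(x):l(x)=n\},\\
\Delta(n,c)&=n-c-M(n,c).
\end{align*}
\end{definition}

\begin{lemma}\label{lem.triv}
There is a constant $c_1$ such that for every $c\ge c_1$ and every $x$
of length $n$:

(i) $\soph_c(x)\le K(x)+c_1$.

(ii) If $K(x)\ge n-c+c_1$, then $\soph_c(x)\le c_1$.

Consequently $\Delta(n,c)\ge-2c_1$ for $n\ge c$.
\end{lemma}

\begin{proof}
For (i) use the constant function with value $x$, which has
$l_x(f)=0$. For (ii) use the identity, which has $l_x(f)=n$.
\end{proof}

\begin{remark}\label{rem.two}
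In \cite{Vi06} the significance is a fixed, sufficiently large
constant, and sufficiency is written as a two-sided condition,
$|K(f)+l_x(f)-K(x)|\le c$. This admits fewer models than
\eqref{eq.suff}, so our lower bounds apply to it.

The upper bound $n+O(1)$ applies as well. If $K(x)\le n$ or $n=0$, use
the constant function. Otherwise let $K(x)=n+r$, and let $f_j$ delete
the first $j$ bits of its argument (all of them if there are fewer).
Then $l_x(f_j)=n+j$ and $K(f_{j+1})\lea K(f_j)$. The least $j$ with
$j+K(f_j)\ge r$ therefore satisfies $K(f_j)+l_x(f_j)\eqa K(x)$ and
$K(f_j)\lea r\lea n$.
\end{remark}

Further models come from grouping programs in the halting order. We
need two groupings, one by number and one by weight.

For $k\ge0$ and $j\ge1$, cut the programs of length $k$, in the
halting order, into consecutive \emph{blocks} of $2^j$ programs. Fewer
than $2^j$ programs are left at the end. They form the set $R(k,j)$.

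For $i\ge0$ and $a=2^i$, go through the programs with $a\le l(p)<2a$
in the halting order. Collect them until their \emph{weight}
$\sum2^{-l(p)}$ reaches $2^{-a}$, call the result a \emph{batch}, and
start again. Every batch has weight in $[2^{-a},2^{-a+1})$. The
programs left at the end form a set $R_i$ of weight less than
$2^{-a}$.

The blocks and the batches can be recursively enumerated. The sets
$R(k,j)$ and $R_i$ can be computed with the oracle $\chi$.

\begin{lemma}\label{lem.group}
There is a constant $c_3$ such that for every $x$, with $k=K(x)$:

(i) If $x^*\notin R(k,j)$ and $c\ge2\log j+c_3$, then
\[
\soph_c(x)\le k-j+2\log j+c_3 .
\]

(ii) If $2^i\le k<2^{i+1}$, $x^*\notin R_i$ and $c\ge c_3$, then
$\soph_c(x)\le2^i+c_3$.
\end{lemma}

\begin{proof}
(i) Give every block of $2^j$ programs of length $k$ the mass
$2^{j-k}/(j(j+1))$. By the Kraft inequality the total mass, over all
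$k$ and $j$, is at most $1$. So the block $Q$ that contains $x^*$ has
$K(Q)\lea k-j+2\log j$. Let $f$ map the strings of length $j$ to the
outputs of the programs in $Q$, and all other strings to the empty
string. Then $K(f)\lea K(Q)$ and $l_x(f)\le j$, which gives the claim.

(ii) Give every batch the mass $2^{-a}$, where $a$ is its parameter.
The batches are pairwise disjoint, also for different $i$, and the
mass of each is at most its weight. So the total mass is at most $1$,
and the batch $Q$ that contains $x^*$ has $K(Q)\lea a=2^i$. Sort $Q$
by length. Let $f(m)$ be the output of its $m$th member, or the empty
string if there is none. Fewer than $2^{k-a+1}$ members of $Q$ have
length at most $k$. Hence $l_x(f)\le k-a+1$, while $K(f)\lea a$.
\end{proof}

\section{Two-Part Codes and Running Time}

A total model bounds the time that is needed to decode its two-part
codes. We measure a time by the complexity of such a bound.

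\begin{definition}
Put
\begin{align*}
\gamma_n(t)&=\min\{K(g):g\text{ total recursive},\ g(n)\ge t\},\\
\sigma(n,k)&=\max\{\gamma_n(t):K(n,t)\le k\},
\end{align*}
where $\max\emptyset=0$.
\end{definition}

The function $\gamma_n$ is nondecreasing, and $\sigma(n,k)$ is
nondecreasing in $k$.

\begin{remark}
If $\gamma_n(t)\ge\log n$, then $\gamma_n(t)\eqa\min\{K(T):T\ge t\}$,
which is the inverse busy beaver function. In one direction use
constant functions. In the other use $T=\max\{g(m):m\le2^{K(g)}\}$.
So, unless it is less than $\log n$, the number $\sigma(n,k)$ is the
complexity of the simplest upper bound on $\{t:K(n,t)\le k\}$, up to a
constant.
\end{remark}

The next lemma is where the logarithmic term is saved. A time that is
out of reach of all functions of complexity at most $a$ can be
described in $a$ bits, and these bits already contain the number $a$.

\begin{lemma}\label{lem.late}
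(i) For all $n,a\ge0$ there is a $t$ with $\gamma_n(t)>a$ such that
$K(n,y,t)\lea a+K(n,y\mid a^*)$ for every $y$.

(ii) $\sigma(n,n-c)\gea n-c-K(c)$ for all $n,c\ge0$.
\end{lemma}

\begin{proof}
(i) If no total function has complexity at most $a$, take $t=0$.
Otherwise choose, among the total $\phi_i$ with $K(i)\le a$, one that
maximizes $\phi_i(n)$, and put $t=\phi_i(n)+1$. Then $\gamma_n(t)>a$.
By symmetry of information and Lemma~\ref{lem.pad}(i),
\begin{align*}
K(n,y,t)&\lea K(a)+K(i\mid a^*)+K(n,y\mid a^*)\\
&\eqa K(i,a)+K(n,y\mid a^*)\\
&\lea a+K(n,y\mid a^*).
\end{align*}

(ii) Put $a=n-c-K(c)-e$. We may assume $a\ge0$. Given $a$, the
programs $c^*$ and $e^*$ determine $n$. So the $t$ of item (i) has
$K(n,t)\lea n-c-e+K(e)$. For a suitable constant $e$ this gives
$K(n,t)\le n-c$, and so $\sigma(n,n-c)>a$.
\end{proof}

\begin{lemma}\label{lem.list}
There are a constant $c_2$ and sets $L(n,t)\subseteq\{0,1\}^n$,
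computable from $n$ and $t$, such that $|L(n,t)|\ge2^{n-1}$ and the
following holds for all $c\ge0$. If $x\in L(n,t)$ and
$K(x)\le n-c-2$, then $\soph_c(x)\ge\gamma_n(t)-c_2$. Moreover,
\begin{equation}\label{eq.low}
M(n,c)\ge\sigma(n,n-c-c_2)-c_2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the pairs $(p,d)$ in which $p$ is a program and
$l(p)+l(d)\le n-2$. There are at most
$\sum_p2^{n-1-l(p)}\le2^{n-1}$ of them. To \emph{decode} a pair is to
compute $i=U(p)$ and then $\phi_i(d)$. Let $L(n,t)$ consist of the
strings of length $n$ that are not decoded from any of these pairs
within $t$ steps.

Let $x$ be as in the statement, and let $f$ be $c$-sufficient for $x$.
Take a program $p$ of length $K(f)$ for an index of $f$, and a
shortest $d$ with $f(d)=x$. Then $l(p)+l(d)\le n-2$, so decoding
$(p,d)$ takes more than $t$ steps. Let $g(m)$ be the longest decoding
time of a pair $(p,d')$ with $l(d')\le m$. Since $f$ is total, so is
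$g$. Also $K(g)\lea l(p)$ and $g(n)>t$. Hence $\gamma_n(t)\lea K(f)$.

For \eqref{eq.low}, take a $t$ that attains $\sigma(n,n-c-c_2)$; if
there is none, there is nothing to prove. The first string $x$ of
$L(n,t)$ has $K(x)\lea K(n,t)$. So $K(x)\le n-c-2$ if $c_2$ is large
enough.
\end{proof}

\section{Minimal Sufficient Statistic}

\begin{theorem}\label{thm.main}
There is a constant $c_0$ such that the following hold for every
$c\ge c_0$.

(i) For every $n\ge c$,
\[
n-c-K(c)\lea M(n,c)\lea n-c .
\]
In particular, $M(n,c)=n+O_c(1)$.

(ii) For all $n$ and $\alpha$ with $0\le\alpha\le n-c-K(c)$, there is
an $x$ of length $n$ with $\soph_c(x)\eqa\alpha$.

(iii) We have
\[
\liminf_{n\to\infty}\Delta(n,c)\eqa0,\qquad
\sup_{n\ge c}\Delta(n,c)\eqa K(c).
\]

(iv) We have
\[
\limsup_{n\to\infty}\Delta(n,c)\eqa K^{\chi'}(c).
\]
\end{theorem}

\begin{proof}
(i) The upper bound is in Lemma~\ref{lem.triv}. The lower bound
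follows from \eqref{eq.low} and Lemma~\ref{lem.late}(ii), since
$K(c+c_2)\eqa K(c)$.

(ii) We first reserve disjoint sets of strings for all possible time
bounds. For each $n$, enumerate the programs $p$ with $l(p)\le n-2$
for which $\phi_{U(p)}(n)$ is defined, and put
$t_p=\phi_{U(p)}(n)+1$. When $p$ appears, reserve for it the first
$2^{n-l(p)-2}$ strings of $L(n,t_p)$ that are not yet reserved. There
are enough of them, because by the Kraft inequality at most $2^{n-2}$
strings of length $n$ are ever requested. Call them $x(n,p,r)$, for
$0\le r<2^{n-l(p)-2}$. The map $(n,p,r)\mapsto x(n,p,r)$ is partial
recursive and one-to-one. Hence
\begin{equation}\label{eq.res}
K(x(n,p,r))\eqa K(n,p,r).
\end{equation}

A string with $K(x)\ge n$ has $\soph_c(x)\le c_1$, which settles the
case $\alpha<2e$. In the remaining case we replace $\alpha$ by
$\alpha-e$. So we may assume
\[
c_1\le e\le\alpha\le n-c-K(c)-e .
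\]
Among the total $g$ with $K(g)\le\alpha$ choose one that maximizes
$g(n)$. Let $p$ be a program of length $K(g)$ for an index of $g$.
Then $\gamma_n(t_p)>\alpha$. Since $K(g+1)>\alpha$, we have
$l(p)\eqa\alpha$. Also $K(p)\gea K(g)=l(p)$.

Let $h\ge2$ be a constant to be fixed below, with $c_0\ge h$. Put
$m=n-l(p)-h\ge0$, and $x_r=x(n,p,r)$ for $r<2^m$. We make three
observations, using \eqref{eq.res}.

First, write $n-l(p)=c+K(c)+u$, so that $u\ge e$. The programs $p$,
$c^*$, $u^*$ determine $x_0$. Thus $K(x_0)\lea n-c-u+K(u)$, and
$K(x_0)\le n-c-2$ if $e$ is large enough.

Second, some $r<2^m$ has $K(r\mid p^*)\ge m$. For this $r$,
\[
K(x_r)\gea K(p)+K(r\mid p^*)\gea n-h .
\]
So $K(x_r)>n-c-2$ if $c_0$ is large enough compared with $h$.

Third, $K(x_{r+1})\lea K(x_r)$.

Let $x$ be the predecessor of the first $x_r$ whose complexity exceeds
$n-c-2$. Then
\begin{equation}\label{eq.win}
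n-c\lea K(x)\le n-c-2,
\end{equation}
with a constant that does not depend on $h$. Lemma~\ref{lem.list}
gives $\soph_c(x)\gea\alpha$.

For the opposite inequality define
\[
f(d)=x(l(d)+l(p)+h,\,p,\,r),
\]
where $r<2^{l(d)}$ is the value of $d$ as a binary numeral. Because
$g$ is total, $p$ appears in the enumeration for every length at least
$l(p)+2$. So $f$ is total. We have $K(f)\lea l(p)+K(h)$ and
$l_x(f)=m$, whence
\[
K(f)+l_x(f)\lea n-h+K(h).
\]
By \eqref{eq.win} we can fix $h$ so that $f$ is $c$-sufficient for
$x$. Then $\soph_c(x)\le K(f)\lea\alpha$.

(iii) By (i), $0\lea\Delta(n,c)\lea K(c)$ for $n\ge c$. We show that
both ends are reached.

Let $a$ be any of the infinitely many numbers that encode a pair with
first member $c$, and put $n=a+c+e$. Then $K(n\mid a^*)\lea K(e)$.
Lemma~\ref{lem.late}(i) gives a $t$ with $\gamma_n(t)>a$ and
$K(n,t)\lea n-c-e+K(e)$. For a suitable $e$ we get
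$K(n,t)\le n-c-c_2$. Now \eqref{eq.low} gives $\Delta(n,c)\lea0$.

Next put $n=c+K(c)-e$. We may assume $K(c)\ge e$. By
Lemma~\ref{lem.pad}(ii), every $x$ of length $n$ satisfies
\[
K(x)\gea K(n)\gea K(c)-K(e)=n-c+e-K(e).
\]
For a suitable $e$, Lemma~\ref{lem.triv}(ii) applies to all these $x$.
So $M(n,c)\le c_1$ and $\Delta(n,c)\gea K(c)$.

(iv) \emph{Upper bound.} For large $a$ put
\[
T(a)=1+\max\{g(m):g\text{ total},\,K(g)\le a,\,m\le2a\}.
\]
Then $\gamma_n(T(a))>a$ for all $n\le2a$. The number $T(a)$ can be
computed from $a$ and an index of a maximizing $g$. So
$K(a,T(a))\lea a$ by Lemma~\ref{lem.pad}(i).

If a program $p$, read as a number, is at most $a$, then the constant
function $\tau(p)$ has complexity $O(\log a)$. Hence, for large $a$,
running $U$ for $T(a)$ steps answers correctly all queries to $\chi$
about numbers up to $a$. Let $A_a$ be the set of $i\le a$ such that
the $i$th oracle machine, with its queries answered in this way, halts
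within $a$ steps and asks only about numbers up to $a$. The set $A_a$
is computable from $(a,T(a))$. It converges pointwise to $\chi'$ as
$a\to\infty$.

Let $q$ be a shortest program for $c$ relative to $\chi'$. It makes
finitely many queries, so for all large $a$ it also outputs $c$
relative to $A_a$. For large $n$ put $a=n-c-l(q)-e$, so that $n\le2a$.
Given $(a,T(a))$, the programs $q$ and $e^*$ determine $n$. Therefore
\[
K(n,T(a))\lea a+l(q)+K(e)=n-c-e+K(e).
\]
For a suitable $e$ we get $K(n,T(a))\le n-c-c_2$. By \eqref{eq.low},
$M(n,c)\gea a$. That is, $\Delta(n,c)\lea K^{\chi'}(c)$ for all large
$n$.

\emph{Lower bound.} For $i,m\ge0$ and $a=2^i$ define
\[
\mu_i(m)=\sum\{2^{a-l(p)}:p\in R_i,\ l(U(p))=a+m\}.
\]
These rational numbers can be computed with the oracle $\chi$. Since
$R_i$ has weight less than $2^{-a}$, we have $\sum_m\mu_i(m)<1$. Put
$\mu(m)=\liminf_i\mu_i(m)$. By Fatou's lemma, $\sum_m\mu(m)\le1$.
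For rational $\rho$ we have $\mu(m)>\rho$ if and only if there are a
rational $\rho'>\rho$ and a $j$ such that $\mu_i(m)\ge\rho'$ for all
$i\ge j$. So $\mu$ is lower semicomputable relative to $\chi'$, and
\begin{equation}\label{eq.mu}
K^{\chi'}(m)\lea\log1/\mu(m).
\end{equation}
Note that $\mu$ does not depend on $c$.

Let $s=\limsup_n\Delta(n,c)$. By (i) this is an integer, and
$\Delta(n,c)\le s$ for all large $n$. Fix $e>\max\{2c_1,c_3\}$ and put
$m=c+s+e\ge0$. Let $i$ be large, $a=2^i$ and $n=a+m$. Then some $x$ of
length $n$ has
\[
\soph_c(x)\ge n-c-s=a+e .
\]
By both items of Lemma~\ref{lem.triv},
\[
a\le K(x)<a+s+e+c_1<2a .
\]
By Lemma~\ref{lem.group}(ii), $x^*\in R_i$. Hence
$\mu_i(m)\ge2^{-s-e-c_1}$ for all large $i$. Now \eqref{eq.mu} gives
$K^{\chi'}(m)\lea s$, and Lemma~\ref{lem.pad}(i) gives
$K^{\chi'}(m,s)\lea s$. Since $c=m-s-e$, we conclude that
$K^{\chi'}(c)\lea s$.
\end{proof}

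\begin{remark}
The strings that witness the lower bound in item (i) have
$K(x)\le n-c-2$. So each of their $c$-sufficient statistics has
$K(f)=n-O_c(1)$ and $l_x(f)=O_c(1)$: only a bounded number of bits is
left as noise. By Remark~\ref{rem.two}, the maximum is $n+O_c(1)$ also
under the two-sided definition of \cite{Vi06}.
\end{remark}

\section{Arbitrary Significance}

We now let $c$ vary with $n$. The lower bound \eqref{eq.low} turns out
to be exact over the whole range.

\begin{theorem}\label{thm.exact}
There is a constant $b$ such that for all $n$ and all $c\ge b$,
\[
\sigma(n,n-c-b)-b\le M(n,c)\le\sigma(n,n-c+b)+b .
\]
\end{theorem}

\begin{proof}
The left inequality is \eqref{eq.low}. For the right one, let $c$ be
large, let $x$ have length $n$, and put $k=K(x)$. By
Lemma~\ref{lem.triv}(ii) we may assume $k<n-c+c_1$. The program $x^*$
determines $n$ and $\tau(x^*)$. So $K(n,\tau(x^*))\le n-c+e$ for a
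constant $e\ge0$. Put $\alpha=\sigma(n,n-c+e)$. Then there is a total
$g$ with $K(g)\le\alpha$ and $g(n)\ge\tau(x^*)$. It suffices to prove
$\soph_c(x)\lea\alpha$.

By Lemma~\ref{lem.triv}(i) we may assume $\alpha<k$. By
Lemma~\ref{lem.late}(ii), $\alpha\gea n-c-K(c)$. Hence
\begin{equation}\label{eq.near}
0<k-\alpha=O(\log c),\qquad 0<n-\alpha=O(c).
\end{equation}
Put $j=\lfloor c/2\rfloor$. Let $r$ be the number of programs of
length $k$ that halt within $g(n)$ steps and follow $x^*$ in the
halting order.

If $r\ge2^j$, then $x^*\notin R(k,j)$. For large $c$,
Lemma~\ref{lem.group}(i) and \eqref{eq.near} give
\[
\soph_c(x)\le\alpha-c/2+O(\log c)\le\alpha .
\]

If $r<2^j$, we count backwards from time $g(n)$. Define $f$ as
follows. On input $\bar u\bar vw$, list in the halting order the
programs of length $\alpha+v$ that halt within $g(\alpha+u)$ steps.
Return the output of the one that is followed by exactly $w$ others.
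If there is no such program, or the input has another form, return the
empty string. The function $f$ is total. It is determined by $\alpha$
and an index of $g$, so $K(f)\lea\alpha$ by Lemma~\ref{lem.pad}(i). It
returns $x$ for $u=n-\alpha$, $v=k-\alpha$, $w=r$. By \eqref{eq.near},
for large $c$,
\[
K(f)+l_x(f)\le\alpha+c/2+O(\log c)\le k+c .
\]
So $f$ is $c$-sufficient, and $\soph_c(x)\lea\alpha$.
\end{proof}

The theorem allows a bounded change of $c$. Such a change can matter.
It can move the maximum by nearly the whole width $K(c)$ of the
interval in Theorem~\ref{thm.main}(i).

\begin{lemma}\label{lem.jump}
There is a constant $b'$ such that
\[
M(n,c)-M(n,c+b')\ge\log c-O(\log\log c)
\]
for pairs $(n,c)$ with arbitrarily large $c$.
\end{lemma}

\begin{proof}
Let $k$ be large and $j=\lfloor k/2\rfloor$. Let $h\le2^k$ be the
number of programs of length at most $k$. Put
$n=k2^j+(h\bmod2^j)$. This number determines $k$ and $h\bmod2^j$, and
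$n\le2^k$. Among these $h$ programs, in the halting order, let $t_1$
be the running time of the last one, and $t_0$ that of number
$2^j\lfloor h/2^j\rfloor$ (put $t_0=0$ if $h<2^j$). From $k$ and any
$T\ge t_1$ we can find a string of complexity greater than $k$. So
\begin{equation}\label{eq.berry}
K(k,T)\gea k\quad\text{for all }T\ge t_1 .
\end{equation}

The last program and $k$ determine $n$ and $t_1$, so $K(n,t_1)\lea k$
by Lemma~\ref{lem.pad}(i). Suppose that $g$ is total, $g(n)\ge t_1$
and $K(g)=k-r$. Applying \eqref{eq.berry} to $T=\max_{m\le2^k}g(m)$
gives $r\lea K(r)$, so $r\lea0$. Hence $\sigma(n,k+e)\gea k$ for a
large constant $e$.

Any $t\ge t_0$, together with $n$, determines $\lfloor h/2^j\rfloor$,
then $h$, then $t_1$. So $K(n,t)\gea k$ by \eqref{eq.berry}. For a
large constant $e$ it follows that
\[
\sigma(n,k-e)\le\gamma_n(t_0)\lea K(t_0)\le k/2+O(\log k).
\]
Now apply Theorem~\ref{thm.exact} with $c=n-k-e-b$ and $b'=2e+2b$, and
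note that $\log c=k/2+O(\log k)$.
\end{proof}

Next we count the strings of nearly maximal sophistication. This also
gives explicit estimates of $\Delta(n,c)$.

\begin{theorem}\label{thm.count}
There is a constant $e$ with the following property. Let $c\ge0$,
$k=n-c$ and $2\le s<k-c_1$. Let $N$ be the number of strings $x$ of
length $n$ with $\soph_c(x)\ge k-s$.

(i) $N\ge\lfloor2^{s-K(n\mid k)-e\log s}\rfloor$.

(ii) If $c\ge2\log s+e$, then $N\le2^{s-K^{\chi}(n\mid k)+e\log s}$.
\end{theorem}

\begin{proof}
(i) We may assume that the exponent is nonnegative. Let $j$ be the
exponent rounded up, so that $j<s\le n$. Apply Lemma~\ref{lem.late}(i)
with $a=k-s+c_2$. We get a $t$ with $\gamma_n(t)>a$ and
\[
K(n,t)\le k-s+K(n\mid k)+O(\log s).
\]
Each of the first $2^j$ strings of $L(n,t)$ has complexity at most
$K(n,t)+j+O(\log s)$. This is at most $k-2$ if $e$ is large. By
Lemma~\ref{lem.list}, all these strings are counted by $N$.

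(ii) Let $j$ be the least integer with $j-2\log j\ge s+c_1+c_3$. Then
$j=s+O(\log s)$, and $c\ge2\log j+c_3$ if $e$ is large. Let $x$ be
counted by $N$. By Lemma~\ref{lem.triv}, $K(x)$ lies in the interval
$[k-s-c_1,k+c_1)$. By Lemma~\ref{lem.group}(i), $x^*\in R(K(x),j)$.
Let $R$ be the union of the sets $R(k',j)$ over this interval. It has
at most $Z=(s+2c_1)2^j$ elements, and it can be computed from $(k,s)$
with the oracle $\chi$. Give each $n'$ the mass
$|\{p\in R:l(U(p))=n'\}|/Z$. The mass of $n$ is at least $N/Z$. If
$N>0$, the coding theorem gives
$K^{\chi}(n\mid k)\lea K(s)+\log(Z/N)$, which is the claim.
\end{proof}

\begin{corollary}
For all sufficiently large $c$ and all $n\ge c$, with $k=n-c$,
\begin{align*}
\Delta(n,c)&\le K(n\mid k)+O(\log(K(n\mid k)+2)),\\
\Delta(n,c)&\ge\min\{k,K^{\chi}(n\mid k)\}-O(\log\log c).
\end{align*}
\end{corollary}

\begin{proof}
For the first line take the least $s\ge2$ that makes the exponent in
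Theorem~\ref{thm.count}(i) nonnegative. If $s<k-c_1$, then $N\ge1$ and
$\Delta(n,c)\le s$. Otherwise $\Delta(n,c)\le k\lea s$.

For the second line take $s=\max\{2,\Delta(n,c)\}$. By
Theorem~\ref{thm.main}(i), $s\eqa\Delta(n,c)$ and $s=O(\log c)$.
Either $s\gea k$, or Theorem~\ref{thm.count}(ii) applies with $N\ge1$.
\end{proof}

\begin{example}
If $c$ is $\lfloor\log n\rfloor$, $\lfloor\sqrt n\rfloor$ or
$\lfloor n/2\rfloor$, then $K(n\mid k)\eqa0$, and so
$M(n,c)\eqa n-c$. This is not the typical behavior. Fix a large $C$
and a $k\ge\log C$. Let $c$ range over $[C,2C)$, with $n=k+c$. All
these $c$ have $K(n\mid k)\le\log C+O(\log\log C)$. All but a fraction
$1/\log C$ of them have $K^{\chi}(n\mid k)\ge\log C-\log\log C$. For
those,
\[
M(n,c)=n-c-\log c\pm O(\log\log c).
\]
\end{example}

\section{Relation to the Other Model Classes}

A finite set $S\ni x$ is $c$-sufficient for $x$ if
$K(S)+\log|S|\le K(x)+c$. A computable probability mass function $P$
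is $c$-sufficient for $x$ if $K(P)+\log1/P(x)\le K(x)+c$. Here $K(S)$
is the complexity of the list of elements of $S$, and $K(P)$ is the
least complexity of an algorithm that approximates $P$ to any given
precision.

\begin{theorem}\label{thm.sets}
(i) For all $n,c\ge0$ there is an $x$ of length $n$ such that every
$c$-sufficient finite set and every $c$-sufficient computable
probability mass function for $x$ has complexity
\[
\gea n+K(n)-c-K(c).
\]

(ii) If $c$ is sufficiently large and $n\ge c$, then every $x$ of
length $n$ has a $c$-sufficient model of either kind with complexity
$\lea n+K(n)-c$.

So in both classes the largest complexity of a minimal sufficient
statistic is $n+K(n)+O_c(1)$.
\end{theorem}

\begin{proof}
Put $w=n+K(n)$.

(i) The uniform distribution on a $c$-sufficient set $S$ is
$(c+O(1))$-sufficient and has complexity $\lea K(S)$. So it is enough
to treat probability mass functions.

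Fix a constant $e_0$ with three properties. For all $m$ we have
$m+K(m)\le2m+e_0$. For all $m$ some string of length $m$ has
complexity at least $m+K(m)-e_0$. Finally, $K(y)\le K(P)+v+e_0$
whenever $P(y)\ge2^{-v-1}$; this is the Shannon--Fano code.

Put $a=w-c-K(c)-e$. We may assume $a\ge0$. Take $t$ from
Lemma~\ref{lem.late}(i). Let $x$ be the first string of length $n$
that no program shorter than $w-e_0$ outputs within $t$ steps. By
Lemma~\ref{lem.pad}(ii), $K(n,w)\eqa K(n)\eqa K(w)$, so
$K(n,w\mid w^*)\eqa0$. By \eqref{eq.tri},
\[
K(n,w\mid a^*)\lea K(w\mid a^*)\lea K(c)+K(e).
\]
Hence $K(x)\lea K(n,w,t)\lea w-c-e+K(e)$. Fix $e$ so that
\begin{equation}\label{eq.xw}
K(x)\le w-c-2e_0-2 .
\end{equation}

Let $P$ be $c$-sufficient for $x$. We compute $g(m)$ from a shortest
description of $P$ as follows. For every $y$ of length $m$ and every
$v\le2m+e_0$, approximate $P(y)$ to within $2^{-v-2}$. If the
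approximation is at least $\frac34 2^{-v}$, search for a program for
$y$ of length at most $K(P)+v+e_0$, and record its running time. The
search succeeds, because $P(y)\ge2^{-v-1}$. Let $g(m)$ be the largest
time recorded, or $0$ if there is none. Then $g$ is total and
$K(g)\lea K(P)$.

Take $m=n$, $y=x$ and $v=\lceil\log1/P(x)\rceil$. By sufficiency and
\eqref{eq.xw}, $K(P)+v+e_0<w-e_0$. So this $v$ is considered, the
search is made, and it finds a program for $x$ shorter than $w-e_0$.
That program runs for more than $t$ steps. Hence $g(n)>t$, and
$K(P)\gea\gamma_n(t)>a$.

(ii) If $K(x)\ge w-c+e$ for a suitable constant $e$, then $\{0,1\}^n$
is $c$-sufficient. Its complexity is $\lea K(n)\le w-c$. Otherwise use
$\{x\}$, which has complexity $\lea w-c$. The uniform distributions on
these sets serve as probability models.
\end{proof}

In the next statement $f^*$ is a shortest program for an index of $f$.

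\begin{corollary}\label{cor.hyp}
Fix $c\ge c_1$. For every $n$ there is an $x$ of length $n$ such that
every $c$-sufficient total recursive $f$ with $K(l_x(f)\mid f^*)\le c$
has
\[
K(f)\ge n+K(n)-O_c(1).
\]
For large $n$ the same $x$ has $\soph_c(x)\le c_1$.
\end{corollary}

\begin{proof}
For such an $f$ the set $S=\{f(d):l(d)=l_x(f)\}$ contains $x$, and it
has $K(S)\lea K(f)+c$ and $\log|S|\le l_x(f)$. So $S$ is
$(2c+e)$-sufficient for a suitable constant $e$, and so is $\{x\}$.
Take $x$ from Theorem~\ref{thm.sets}(i) with significance $2c+e$. This
gives the bound on $K(f)$, and also $K(x)\ge n+K(n)-O_c(1)$. For large
$n$, Lemma~\ref{lem.triv}(ii) applies.
\end{proof}

The bound is optimal, since $K(f)\le K(x)+c\lea n+K(n)+c$.

\section{Discussion}

At constant significance the largest minimal sufficient statistic of
an $n$-bit string has complexity $n$ for total recursive functions,
and $n+K(n)$ for finite sets and probability mass functions, both up
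to an additive constant. The two values differ because a function
learns the length of its argument for free, whereas the other models
have to pay for it. The string of Corollary~\ref{cor.hyp} is maximally
sophisticated for finite sets and not at all for functions. So the
known equivalence of the model classes \cite{Vi06,VV} needs an
unbounded change of significance.

For total recursive functions we have also found the maximum at every
other significance. Three finer questions are not settled here. For
sets and probabilities, Theorem~\ref{thm.sets} leaves a gap of $K(c)$
when $c$ is unbounded. Theorem~\ref{thm.main}(ii) does not say which
values between $n-c-K(c)$ and $M(n,c)$ occur. The upper bound on the
number of highly sophisticated strings in Theorem~\ref{thm.count} is
proved only for $c\ge2\log s+O(1)$.

\end{document}
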